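\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sg}{\mathcal S_g}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Automorphisms of non-Archimedean Schottky space]{The automorphism group of non-Archimedean Schottky space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Royden theorem for the Schottky space $\Sg$ over a non-Archimedean field: modulo the automorphisms acting trivially on Outer Space, $\Aut(\Sg)$ is $\Out(F_g)$, or $PGL(2,\mathbb Z)$ if $g=2$. In characteristic zero, every finite self-map of $\Sg$ is an automorphism.
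\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sintro}

Fix $g\geq2$ and a complete non-Archimedean field $k$, for instance $\mathbb Q_p$ or $\mathbb C_p$. A Mumford curve of genus $g$ is uniformised by a Schottky group, which is a discontinuous copy of the free group $F_g$ in $PGL_2$ (\cite{Mu,GvdP}). The {\em Schottky space} $\Sg$, constructed by Gerritzen \cite{Ge81,Ge82} and also called $p$-adic Teichm\"uller space, parametrises marked Schottky groups up to conjugacy. It is an open subset of the analytic affine space of dimension $3g-3$, and its quotient by $\Out(F_g)$ is the moduli space of Mumford curves.

A Schottky group acts on a tree, and the quotient is a marked metric graph. This gives an $\Out(F_g)$-equivariant map
$$\trop:\Sg\to cv_g$$
to unprojectivised Outer Space. When $g=2$, the automorphism inverting both generators acts trivially on the two spaces. The group acting faithfully is therefore
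$$\Psi_g=\Out(F_g)\ \text{ for } g\geq3,\qquad \Psi_2=PGL(2,\mathbb Z).$$

The problem solved here is to determine how much of $\Aut(\Sg)$, the group of $k$-analytic automorphisms, is accounted for by $\Psi_g$. The corresponding problem has been settled for the spaces that $\Sg$ most resembles:
\begin{itemize}
\item Royden: the automorphisms of the Teichm\"uller space of a closed surface come from mapping classes (\cite{Ro}).
\item Earle: the automorphisms of complex Schottky space come from $\Out(F_g)$ (\cite{Ea}).
\item Berkovich: the automorphisms of a Drinfeld half-space are projective linear (\cite{Be95}).
\item Bridson and Vogtmann: for $g\geq 3$, the simplicial automorphisms of the spine of Outer Space come from $\Out(F_g)$ (\cite{BV}).
\item Francaviglia and Martino: so do the isometries of the Lipschitz metrics on Outer Space (\cite{FM}).
\end{itemize}

On $\Sg$ itself, the action of $\Out(F_g)$ was studied by Gerritzen and by Poineau and Turchetti \cite{PT}, and function theory in genus two by Herrlich \cite{He}. The map to Outer Space was known to Herrlich and is studied in \cite{PT,Ul}. As far as we know, the automorphism problem for general $g$ has remained open since the space was introduced.

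The literal analogue of Royden's Theorem turns out to be false. Call an automorphism $\Phi$ {\em inessential} if $\trop\circ\Phi=\trop$, and let $I_g$ be the group of these. Automorphisms preserving all the relevant absolute values are familiar from the punctured disc, and from other domains given by monomial inequalities such as the $p$-adic Siegel halfspace of \cite{Ge82b}. We show that $\Sg$ has them too, and that they are the only new ones.

\begin{thm}\label{tmain}
Over any complete non-Archimedean field,
$$\Aut(\Sg)=I_g\rtimes \Out(F_g)\ \mbox{ for } g\geq3,$$
and $\Aut(\mathcal S_2)=I_2\rtimes PGL(2,\mathbb Z)$.
\end{thm}

Inessential automorphisms are uniformly close to the identity. For $\rho\in\Sg$, let $\sys(\rho)$ be the length of a shortest cycle of the graph $\trop(\rho)$.

\begin{thm}\label{tiness}
Let $\Phi:\Sg\to\Sg$ be an analytic map with $\trop\circ\Phi=\trop$. Then $\Phi$ is an automorphism, and for every invertible analytic function $f$ on $\Sg$ and every $\rho\in\Sg$,
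\begin{equation}\label{eest}
\Big|\frac{f\circ\Phi}{f}(\rho)-1\Big|\leq \exp\Big(-\frac{\sys(\rho)}{2g-2}\Big).
\end{equation}
The group $I_g$ is infinite, and it is torsion-free if $k$ has characteristic zero.
\end{thm}

Theorem~\ref{tmain} is a special case of a result on all finite (equivalently, proper) self-maps. It may be compared with Alexander's theorem on proper self-maps of the complex ball \cite{Al}.

\begin{thm}\label{tfinite}
Let $\Phi:\Sg\to\Sg$ be a finite morphism.
\begin{enumerate}
\item If $k$ has characteristic zero, then $\Phi$ is an automorphism.
\item If $k$ has characteristic $p>0$, there are $\psi\in\Psi_g$ and an integer $a\geq0$ such that $\trop(\Phi(\rho))=p^a\cdot\psi(\trop(\rho))$ for all $\rho$. Every $a$ occurs, and $\Phi$ is an automorphism exactly when $a=0$.
\end{enumerate}
\end{thm}

The dichotomy depends on the characteristic of $k$, and not on that of its residue field. In particular $\Sg$ has no finite lift of Frobenius over $\mathbb C_p$. The theorems also restrict the groups that can act on $\Sg$.

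\begin{cor}\label{c}
Suppose that $k$ has characteristic zero. Every finite subgroup of $\Aut(\Sg)$ embeds in $\Psi_g$. If $\Gamma$ is an irreducible lattice in a connected semisimple Lie group of real rank at least two, with finite centre and no compact factors, then every homomorphism $\Gamma\to\Aut(\Sg)$ has finite image.
\end{cor}

One may expect Theorem~\ref{tmain} to follow from \cite{BV} or \cite{FM}. To apply either, one must first know that an automorphism of $\Sg$ acts on Outer Space. As Berkovich does for the Drinfeld half-space and its building, we get such an action from invertible functions. For automorphisms and $g\geq 3$, \cite{BV} would then identify the induced permutation of cones. A finite map, however, might fold or collapse cones, and neither theorem says anything about it. We therefore identify the induced map directly.

There are three main ingredients. First, the part of $\Sg$ lying over the star of a rose is a family of punctured polydiscs over the whole moduli space $M_{0,2g}$, and this forces every invertible function to have an algebraic leading term. Second, at a suitable rose the leading terms of a finite map form a dominant self-map of $M_{0,2g}$, defined over $k$ itself. Third, valuations of cross-ratios average to zero, while edge lengths are positive, and this leaves no room for error terms.

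\section{Preliminaries}

This section sets up notation and collects standard material.

\subsection{Outer Space}
The unprojectivised Outer Space $cv_g$ of \cite{CV} is the space of minimal free isometric actions of $F_g$ on simplicial metric trees. Equivalently, it is the space of marked metric graphs of rank $g$ with all valences at least three. A point $X$ is determined by its translation lengths $\ell_X(\gamma)$, $\gamma\in F_g$, even among all minimal actions on $\mathbb R$-trees (\cite{CM}). We write $rX$ for $X$ scaled by $r>0$. The group $\Psi_g$ acts faithfully, by $\ell_{\psi X}(\psi\gamma)=\ell_X(\gamma)$.

Varying the edge lengths of a marked graph gives an {\em open cone}. The open cones form a locally finite partition of $cv_g$, and faces are obtained by collapsing forests. Dimensions of cones range from $g$, attained only by roses, to $3g-3$. We shall use the following observation several times.

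\begin{rem}\label{rdiv}
Consider a sequence in one open cone whose edge lengths converge. If the edges whose lengths tend to zero form a forest, it converges in $cv_g$. Otherwise it leaves every compact set.
\end{rem}

\subsection{Schottky space}
Analytic spaces are taken in the sense of Berkovich \cite{Be90}, and $v=-\log|\cdot|$. A {\em unit} is an invertible analytic function. For the facts in this subsection see \cite{GvdP,Ge81,PT}.

A hyperbolic element of $PGL_2$ is determined by its attracting and repelling fixed points and by its multiplier $q$, with $0<|q|<1$. Let $B=(x_1,\dots,x_g)$ be a basis of $F_g$. Let $M$ be the analytification of $M_{0,2g}$, the space of $2g$ distinct labelled points of $\mathbb P^1$ modulo $PGL_2$. A Schottky representation $\rho$ of $F_g$ has {\em $B$-coordinates}
$$(y,q)=(y,q_1,\dots,q_g)\in M\times(\mathbb G_m^{an})^g,$$
where $y$ records the fixed points of the $\rho(x_i)$, and $q_i$ is the multiplier of $\rho(x_i)$. These coordinates identify $\Sg$ with a connected open subset of $M\times(\mathbb G_m^{an})^g$. Changes of basis are analytic, so that $\Psi_g$ acts on $\Sg$.

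For $\gamma\neq1$ the multiplier $q_\gamma$ of $\rho(\gamma)$ is a unit on $\Sg$. We call the ends $\gamma^\pm\in\partial F_g$ {\em fixed points}. The corresponding points of $\mathbb P^1$ depend analytically on $\rho$, and distinct ones never collide.

The convex hull of the limit set in the Berkovich line, with its ends removed, is a tree $\trop(\rho)\in cv_g$, and
\begin{equation}\label{elength}
\ell_{\trop(\rho)}(\gamma)=v(q_\gamma(\rho))=\log\big|\tr^2\rho(\gamma)/\det\rho(\gamma)\big| .
\end{equation}
Conversely, a representation whose minimal invariant subtree lies in $cv_g$ is Schottky.

\begin{rem}\label{rfield}
Let $K$ be a complete extension of $k$. The projection from $\Sg$ over $K$ to $\Sg$ over $k$ is surjective and commutes with $\trop$. Finite morphisms stay finite over $K$, and a morphism which becomes an isomorphism over $K$ is an isomorphism (\cite{CT}). Hence we may, and do, assume that $k$ is algebraically closed and $v(k^\times)=\mathbb R$. Our examples will be defined over any ground field.
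\end{rem}

\subsection{Cross-ratios and the space of trees}
Put
$$u=[a,b;c,d]=\frac{(a-c)(b-d)}{(a-d)(b-c)},\qquad\text{so that}\qquad 1-u=[a,c;b,d].$$
Four points of the line span a tree with a central segment of length $r\geq0$, and
\begin{equation}\label{etripod}
\big(v(u),v(1-u)\big)=(r,0),\quad(0,r)\quad\text{or}\quad(-r,-r)
\end{equation}
according as that segment separates them as $ac|bd$, $ab|cd$ or $ad|bc$. The cross-ratio of four distinct fixed points is a unit on $\Sg$.

Let $P=\{x_1^\pm,\dots,x_g^\pm\}$ be the set of labels. A {\em monomial} on $M$ is a product of integer powers of cross-ratios of points of $P$. If we put three of the points at $0,1,\infty$ and call the others $z_i$, then up to sign the monomials are the products of powers of $z_i$, $1-z_i$ and $z_i-z_j$. In particular, cross-ratios generate the coordinate ring of $M_{0,2g}$, and a monomial of constant absolute value is $\pm1$.

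A {\em split} is an unordered partition $P=I\sqcup I^c$ with $|I|,|I^c|\geq2$; we denote it by either part. Two splits are {\em compatible} if a part of one is disjoint from a part of the other. Let $\T$ be the space of metric trees with $2g$ infinite legs labelled by $P$. A point of $\T$ is a set of pairwise compatible splits, its bounded edges, with positive lengths. Thus $\T$ is a finite complex of simplicial cones, of dimension $2g-3$, with one ray for each split.

Taking convex hulls gives a continuous proper map $\tau:M\to\T$, which is already surjective on $M(k)$. The tree $\tau(y)$ is determined by the valuations of the cross-ratios of $y$ (see \cite{SS}). If $d_{ab}$ denotes the total length of the bounded edges separating $a$ from $b$, then
$$v([a,b;c,d])=\tfrac12(d_{ad}+d_{bc}-d_{ac}-d_{bd}).$$
Let $W$ be the real vector space of functions on $\T$ spanned by these expressions. Its elements are linear on closed cones. For a function $\kappa$ on $\T$ we write $\kappa(I)$ for its value on the tree with the single split $I$, of length one.

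\begin{lemma}\label{lrel}
Let $\kappa\in W$, and put $\kappa(I)=0$ when $|I|=1$.
\begin{enumerate}
\item For $2\leq j\leq 2g-2$ we have $\sum_{|I|=j}\kappa(I)=0$. In particular, if $\kappa\geq0$ then $\kappa=0$.
\item If $P=I_1\sqcup\dots\sqcup I_4$ with all parts non-empty, then
$$\kappa(I_1\cup I_2)+\kappa(I_1\cup I_3)+\kappa(I_1\cup I_4)=\kappa(I_1)+\dots+\kappa(I_4).$$
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $\kappa=v([a,b;c,d])$. Exchanging $a$ and $b$ changes its sign, whence (1). For (2), extend $d_{ab}$ to all subsets $I$, with value $1$ if $I$ contains exactly one of $a,b$ and $0$ otherwise. The resulting extension of $\kappa$ vanishes on singletons. For $d_{ab}$, both sides of the identity are $0$ if $a,b$ lie in the same part, and $2$ if they do not.
\end{proof}

\subsection{Roses and their stars}\label{sstars}
Let $R_B$ be the open cone of roses with petals $x_1,\dots,x_g$. Its {\em star} $\St_B$ is the union of the open cones whose closure contains $R_B$. Stars are open and cover $cv_g$.

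A graph in $\St_B$ consists of a maximal tree and $g$ further edges, one for each $x_i$. We write $e_i$ for the $i$-th of these edges and also for its length. Cutting these edges open gives a point $\tau\in\T$, which is the tree spanned by the ends $x_i^\pm$ in the universal cover. Put $d_i=d_{x_i^+x_i^-}$ and $\ell_i=\ell(x_i)$. Then
$$e_i=\ell_i-d_i(\tau),\qquad \St_B=\{(\tau,\ell)\in\T\times\mathbb R^g:\ \ell_i>d_i(\tau)\text{ for all }i\}.$$

The inequalities in the next lemma are Gerritzen's description of Schottky bases (\cite{Ge81}, see also \cite{PT}).

\begin{lemma}\label{lstar}
In $B$-coordinates, the set $D_B=\trop^{-1}(\St_B)$ is
$$D_B=\{(y,q)\in M\times(\mathbb G_m^{an})^g:\ v(q_i)>d_i(\tau(y))\text{ for all }i\},$$
and on it $\trop(y,q)=(\tau(y),v(q))$. The map $\trop:\Sg\to cv_g$ is continuous, proper, and surjective on $k$-points.
\end{lemma}
\begin{proof}
Points of $D_B$ satisfy the inequalities and the formula, by (\ref{elength}) and the description of $\St_B$. Conversely, suppose that $e_i=v(q_i)-d_i(\tau(y))>0$ for all $i$. Cut the legs $x_i^\pm$ of $\tau(y)$ at distance $e_i/2$ from their initial vertices. The $i$-th generator translates by $v(q_i)$ along the line from $x_i^-$ to $x_i^+$, so it takes one cut point to the other. By ping-pong, the truncated tree is a fundamental domain for a free action on a simplicial tree, and the quotient lies in $\St_B$. The last assertion is local on $cv_g$, and it holds for the map $\tau\times v$.
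\end{proof}

Consider the graph $\Theta\in\St_B$ with the single split $\{x_1^+,x_2^+\}$. It has two vertices joined by three edges, and $g-2$ loops at one of them. Collapsing $e_1$ gives the rose of the basis
$$B_1=(x_1,x_1^{-1}x_2,x_3,\dots,x_g).$$
So $\Theta$, and every graph which collapses to it, lies in $\St_B\cap\St_{B_1}$. Seen from $B_1$, the graph $\Theta$ is again given by a split $\{a,b\}$, where $a$ and $b$ are fixed points of two different generators. We call $R_B$ and $R_{B_1}$ {\em adjacent}. Permuting or inverting the elements of $B$ does not change $R_B$. Hence, by Nielsen's theorem, any two rose cones are joined by a chain of adjacent ones.

\section{Plan of the proof of Theorem~\ref{tmain}}

Let $\Phi$ be an automorphism of $\Sg$, or more generally a finite self-map. The argument runs as follows.
\begin{enumerate}
\item On $D_B$, every unit is a constant times a monomial in $y$ and $q$, up to a factor close to $1$. Hence $\Phi$ induces a map $\varphi$ of $cv_g$ which is affine on cones.
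\item By a dimension count, $\varphi$ sends some rose cone to a rose cone without collapsing the transverse directions.
\item At that rose, the induced map of $\T$ is a permutation of the labels followed by a dilation. The factor $N$ satisfies $u^N+(1-u)^N=1$ in $k[u]$.
\item Properness determines the lengths of the petals. On the star of that rose, $\varphi$ is $N$ times an element of $\Psi_g$.
\item This identity passes to adjacent roses, and so holds everywhere.
\item If $\varphi$ is the identity, then $\Phi$ is close to the identity. It has degree one by the contraction principle.
\end{enumerate}

\section{Constraints for analytic maps}

The goal of this section is to show that analytic maps descend to Outer Space. No properness is needed here.

\begin{thm}\label{tdescend}
For every analytic map $\Phi:\Sg\to\Sg$ there is a unique continuous map $\varphi:cv_g\to cv_g$ with $\trop\circ\Phi=\varphi\circ\trop$. It maps each open cone affinely into an open cone. If $\Phi$ is finite, then $\varphi$ is proper and surjective.
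\end{thm}

The proof rests on a description of units.

\begin{lemma}\label{lhartogs}
Let $Y$ be a connected smooth analytic space, and let $r_1,\dots,r_s$ be positive continuous functions on $Y$. Every unit $f$ on $\{(y,q):0<|q_i|<r_i(y)\}$ has the form
$$f=a(y)\,q^n\Big(1+\sum_{\nu\in\mathbb N^s\setminus0}b_\nu(y)q^\nu\Big),$$
where $n\in\mathbb Z^s$, $a$ is a unit on $Y$, and the $b_\nu$ are analytic on $Y$ with $|b_\nu(y)|\,r(y)^\nu\leq1$.
\end{lemma}
\begin{proof}
Over an affinoid domain of $Y$, our set contains the product with any small polyannulus. This gives a Laurent expansion $f=\sum_n a_n(y)q^n$ with $a_n$ analytic on $Y$. By uniqueness of Laurent coefficients, it converges on the whole of each fibre.

Fix $y$ and radii $t_i<r_i(y)$. Since $f$ is a unit on the polycircle $|q_i|=t_i$, the maximum of $|a_n(y)|t^n$ is attained at a single index $n$. Indeed, after extending scalars and rescaling, $f$ reduces to a unit of a Laurent polynomial ring, and such a unit has only one term. Near $(y,t)$ only finitely many terms can compete for the maximum, so $n$ is locally constant in $(y,t)$. By connectedness it is constant, and $a=a_n$ has no zeros.

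Put $b_\nu=a_{n+\nu}/a_n$. For $\nu\neq0$ we have $|b_\nu(y)|t^\nu<1$ for all $t$ as above. Letting $t_i\to0$ shows that $b_\nu=0$ if $\nu_i<0$. Letting $t\to r(y)$ gives the bound.
\end{proof}

\begin{lemma}\label{lunitM}
Every unit on $M$ is a constant times a monomial.
\end{lemma}
\begin{proof}
We prove this for $M_{0,j}^{an}$ by induction on $j$, the case $j=3$ being trivial. Let $z$ be the position of the last point, and let $s$ range over the positions of the other finite points, one of which is $0$. Apply Lemma~\ref{lhartogs} over $Y=M_{0,j-1}^{an}$ in the coordinate $z-s$. It shows that a unit $f$ has a constant order $n_s$ along $z=s$, and that $f/\prod_s(z-s)^{n_s}$ extends to a unit on $Y\times\mathbb A^{1,an}$. A unit on the affine line is constant. So this function is the pull-back of its restriction to $z=0$, which is a unit on $Y$.
\end{proof}

Combining Lemmas~\ref{lstar}, \ref{lhartogs} and~\ref{lunitM} gives the following.

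\begin{prop}\label{punit}
Every unit on $D_B$ can be written as
$$f=c\,m(y)\,q^n(1+\varepsilon),$$
where $c\in k^\times$, $m$ is a monomial, $n\in\mathbb Z^g$, and $\varepsilon$ is a power series in $q$, with coefficients analytic on $M$ and no constant term, such that
$$|\varepsilon|\leq\exp(-\min_i e_i)<1.$$
In particular $v(f)=v(c)+\kappa(\tau)+\sum_i n_i\ell_i$ for some $\kappa\in W$. \qed
\end{prop}

\begin{proof}[Proof of Theorem~\ref{tdescend}]
By Proposition~\ref{punit}, the valuation of a unit on $\Sg$ factors through $\trop$ and is affine on each open cone. Apply this to the units $q_\gamma\circ\Phi$. By (\ref{elength}), $\trop(\Phi(\rho))$ depends only on $\trop(\rho)$, and this defines $\varphi$. It is continuous because $\trop$, being a proper surjection, is a quotient map.

Let $C$ be an open cone and let $u$ be the cross-ratio of four fixed points. Both $u\circ\Phi$ and $1-u\circ\Phi$ are units. Their valuations give an affine map from $C$ to the union of the three rays in (\ref{etripod}). No two of these rays are opposite, so the image is the origin or lies in one open ray. Thus the shape of the tree spanned by any four fixed points is the same at all points of $\varphi(C)$.

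These shapes determine the shape of the tree spanned by any finite set of fixed points, and such subtrees exhaust a tree in $cv_g$. So $\varphi(C)$ lies in one open cone. On that cone each edge length is the valuation of a cross-ratio, and therefore $\varphi$ is affine on $C$.

Suppose that $\Phi$ is finite. Its image is a closed analytic subset of full dimension in the connected smooth space $\Sg$, so $\Phi$ and $\varphi$ are surjective. If $V\subset cv_g$ is compact, then so is $\varphi^{-1}(V)=\trop(\Phi^{-1}(\trop^{-1}V))$.
\end{proof}

\section{Finite maps near a rose}\label{srose}

In this section and the next, $\Phi$ is a finite self-map of $\Sg$, and $\varphi$ is the induced map of $cv_g$.

Suppose that $\varphi(R_B)\subset R_{B'}$ for two bases $B$ and $B'$. We mark objects attached to $B'$ with a prime. By Theorem~\ref{tdescend} and continuity, $\varphi(\St_B)\subset\St_{B'}$.

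Let $u'$ be a cross-ratio of points of $P'$, and expand $u'\circ\Phi=c\,m\,q^n(1+\varepsilon)$ on $D_B$. Its valuation vanishes on $R_B$, so $n=0$ and $|c|=1$. Hence $u'\circ\Phi$ is a power series in $q$ with constant term $c\,m$. Taking constant terms is a ring homomorphism, so we obtain a morphism of algebraic varieties over $k$,
$$\Phi_0:M_{0,2g}\to M_{0,2g},\qquad u'\circ\Phi_0=c\,m.$$
Moreover $v(u'\circ\Phi)=v(m)$ depends only on $\tau$. Therefore the $\T'$-coordinate of $\varphi(\tau,\ell)$ is a function $\theta(\tau)$ of $\tau$ alone, and
$$\theta\circ\tau=\tau'\circ\Phi_0.$$
The map $\theta:\T\to\T'$ is linear on closed cones, sends open cones into open cones, and pulls $W'$ back into $W$.

\begin{dfn}
The basis $B$ is {\em regular} if $\varphi(R_B)$ lies in a rose cone and $\theta$ is injective on some cone of dimension $2g-3$.
\end{dfn}

\begin{thm}\label{trose}
There is a regular basis. If $B$ is any regular basis, then $\varphi=N\cdot\psi$ on $\St_B$ for some $\psi\in\Psi_g$. Here $N=1$ in characteristic zero, and $N=p^a$ with $a\geq 0$ in characteristic $p$.
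\end{thm}

We split the proof into three lemmas.

\begin{lemma}\label{lexists}
There is a regular basis.
\end{lemma}
\begin{proof}
Choose a rose $X'\in R_{B'}$ and a compact neighbourhood $V$ of it. The compact set $\varphi^{-1}(V)$ meets finitely many open cones $C$, and their images cover $V$. If $X'\notin\varphi(\overline C)$, then the compact set $\varphi(\overline C\cap\varphi^{-1}(V))$ misses a neighbourhood of $X'$. So a smaller neighbourhood of $X'$ is covered by the images of finitely many cones $C$ with $X'\in\varphi(\overline C)$. These images lie in $\St_{B'}$.

The projection of that neighbourhood to $\T'$ has dimension $2g-3$. Hence on one of these cones $C$ the affine map $\tau'\circ\varphi$ has rank $2g-3$. Let $C_0$ be an open face of $\overline C$ containing a preimage of $X'$. Then $\varphi(C_0)\subset R_{B'}$, so $\tau'\circ\varphi$ vanishes on $C_0$. It follows that
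$$2g-3\leq\dim C-\dim C_0\leq(3g-3)-g.$$
Equality holds throughout. Thus $C_0$ is a rose cone $R_B$, the cone $\tau(C)$ has dimension $2g-3$, and $\theta$ is injective on it.
\end{proof}

The next lemma concerns dominant self-maps of $M_{0,2g}$. Over $\mathbb C$ these were classified by Kaliman and Lin (see \cite{Lin}). We give an argument that works in every characteristic.

\begin{lemma}\label{ltheta}
If $B$ is regular, then $\theta=N\cdot\sigma$, where $\sigma$ is induced by a bijection $P\to P'$ and $N$ is as in Theorem~\ref{trose}.
\end{lemma}
\begin{proof}
We first show that $\theta$ is surjective. By regularity, there are $2g-3$ cross-ratios whose pull-backs by $\Phi_0$ have linearly independent valuations on some open cone of $\T$. These pull-backs are algebraically independent over $k$. Otherwise, two terms of a polynomial relation would have the same valuation at each point, and the cone would be covered by finitely many affine hyperplanes. So $\Phi_0$ is dominant, and its image contains a non-empty Zariski open set. Each fibre of $\tau':M(k)\to\T'$ is non-empty and open for the topology of $k$, hence Zariski dense. It therefore meets the image of $\Phi_0$, and $\theta$ is surjective.

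The complexes $\T$ and $\T'$ have the same finite number of open cones in each dimension. So $\theta$ induces a bijection of open cones, and maps each one onto its image cone. It cannot raise dimensions, hence it preserves them. In particular it induces a bijection of splits which preserves compatibility in both directions.

Such a bijection comes from a bijection $\sigma$ of the labels. For $g=2$ this holds because $S_4$ acts on the three splits as $S_3$. For $g\geq3$ it is in \cite{AP}, and we recall the reason. A split $I$ is compatible with $2^{|I|}+2^{2g-|I|}-2g-4$ others, so the splits with $|I|=2$ are preserved. Two of these are compatible exactly when they are disjoint, so by Whitney's theorem on line graphs the bijection between them comes from the labels. Finally, any split is determined by the pairs with which it is compatible.

We now know that $\theta$ sends the split $I$, with length one, to the split $\sigma I$ with some length $\lambda_I>0$. Since $\theta$ pulls $W'$ back into $W$, the function $I\mapsto\lambda_I\kappa(I)$ lies in $W$ whenever $\kappa$ does. Two incompatible splits have the form $I_1\cup I_2$ and $I_1\cup I_3$, for a partition of $P$ into four non-empty parts. Choose $a_j\in I_j$ and let $\kappa=v([a_1,a_4;a_2,a_3])$. Then $\kappa$ takes the values $1$ and $-1$ on these two splits, and vanishes on $I_1\cup I_4$ and on every $I_j$. Lemma~\ref{lrel}(2), applied to $\lambda\kappa$, gives
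$$\lambda_{I_1\cup I_2}=\lambda_{I_1\cup I_3}.$$
Every split is incompatible with some pair, and overlapping pairs are incompatible. So $\lambda_I$ is a constant $N$, and $\theta=N\cdot\sigma$.

Let $u$ be a cross-ratio of points of $P$, and let $u'$ be the cross-ratio of their images under $\sigma$. Then $v(u'\circ\Phi_0)=Nv(u)$. Valuations of monomials take integer values on splits, so $N$ is an integer. A monomial of constant absolute value is constant, so
$$u'\circ\Phi_0=c\,u^N,\qquad (1-u')\circ\Phi_0=c'(1-u)^N$$
for some $c,c'\in k^\times$. Adding these, $c\,u^N+c'(1-u)^N=1$ in $k[u]$. Setting $u=1$ and $u=0$ gives $c=c'=1$. The identity $(1-u)^N=1-u^N$ forces $N=1$ in characteristic zero, and forces $N$ to be a power of $p$ in characteristic $p$.
\end{proof}

So far, $\sigma$ need not respect the pairing of $x_i^+$ with $x_i^-$, and we have no control on the petals. Properness provides both.

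\begin{lemma}\label{lpetals}
If $B$ is regular, then after permuting and inverting the elements of $B'$ we have $\varphi(\tau,\ell)=(N\tau,N\ell)$ on $\St_B$.
\end{lemma}
\begin{proof}
By Proposition~\ref{punit}, on $\St_B$ we have
$$\ell'_j\circ\varphi=c_j+\kappa_j(\tau)+\sum_i n_{ji}\ell_i,\qquad\kappa_j\in W.$$
These functions are positive on $R_B$, where $\tau=0$, so $c_j\geq0$ and $n_{ji}\geq0$. In $R_B$, let $\ell_i\to0$ with the other lengths fixed. Since $\varphi$ is proper, Remark~\ref{rdiv} shows that some $\ell'_j$ tends to zero. For that $j$ we have $c_j=0$, and $n_{ji}$ is the only non-zero coefficient. Different values of $i$ give different values of $j$, so after reordering $B'$,
$$\ell_i'\circ\varphi=n_i\ell_i+\kappa_i(\tau),\qquad n_i>0.$$
Let $P_i\subset P$ be the pair which $\sigma$ sends to the two fixed points of $x'_i$. Then
$$e_i'\circ\varphi=n_ie_i+\mu_i(\tau),\qquad\text{where}\quad\mu_i=n_id_i+\kappa_i-Nd_{P_i}.$$
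The left side is positive for every $e_i>0$, so $\mu_i\geq0$.

We test this on graphs with a single split $I$, of length one. Suppose first that $I$ does not separate $x_i^+$ from $x_i^-$. Then $e_i$ is a loop. As $e_i\to0$ with the other edges fixed, the graph leaves every compact set, and so does its image. In the image only $e_i'$ varies. So $e'_i$ is a loop whose length tends to zero. That is,
\begin{equation}\label{eloop}
d_i(I)=0\quad\Longrightarrow\quad d_{P_i}(I)=0\ \text{ and }\ \mu_i(I)=0.
\end{equation}

Taking $I=\{x_i^+,x_i^-\}$, we see that $P_i$ is equal to $I$ or disjoint from it. If $g\geq3$ it cannot be disjoint, since for $a\in P_i$ the split $I\cup\{a\}$ would contradict (\ref{eloop}). If $g=2$ and it is disjoint, we compose $\sigma$ with a double transposition exchanging the two pairs, which acts trivially on $\T$. So we may assume $P_i=\{x_i^+,x_i^-\}$ for all $i$. After inverting some elements of $B'$, the map $\sigma$ is the obvious identification of $P$ with $P'$, and
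$$\mu_i=(n_i-N)d_i+\kappa_i.$$

Suppose next that $I$ separates $x_i^+$ from $x_i^-$, and also $x_j^+$ from $x_j^-$ for some $j\neq i$. Then $e_i\cup e_j$ is a cycle, and we let both lengths tend to zero. In the image only $e_i'$ and $e_j'$ vary, and neither is a loop. By Remark~\ref{rdiv} both must tend to zero, so again $\mu_i(I)=0$.

When $|I|=2$, one of these two cases always applies. Summing over all pairs and using Lemma~\ref{lrel}(1), we get
$$0=\sum_{|I|=2}\mu_i(I)=(n_i-N)\sum_{|I|=2}d_i(I).$$
Hence $n_i=N$. Then $\kappa_i=\mu_i\geq0$, and Lemma~\ref{lrel}(1) gives $\kappa_i=0$.
\end{proof}

Theorem~\ref{trose} follows, with $\psi$ the class of the automorphism $x_i\mapsto x_i'$.

\section{Extension from one star to Outer Space}

We now move along chains of adjacent roses. This technique of propagating an identity through Nielsen moves is used for isometries in \cite{FM}; see also \cite{BV}.

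\begin{thm}\label{tglobal}
There are $\psi\in\Psi_g$ and $N$, as in Theorem~\ref{trose}, such that $\varphi=N\cdot\psi$ on the whole of $cv_g$.
\end{thm}
\begin{proof}
By Theorem~\ref{trose}, after composing $\Phi$ with an element of $\Psi_g$ we have $\varphi(X)=NX$ on some star $\St_B$. It is enough to show that the same holds on $\St_{B_1}$ whenever $R_{B_1}$ is adjacent to $R_B$.

We use the coordinates of $B_1$. By Section~\ref{sstars}, there are fixed points $a,b$ of two different elements of $B_1$ such that every graph of $\St_{B_1}$ containing the split $\{a,b\}$ lies in $\St_B$. So $\varphi(X)=NX$ for all these graphs, and by continuity on $R_{B_1}$. These graphs include cones of top dimension, hence $B_1$ is regular. By Theorem~\ref{trose}, $\varphi=N_1\cdot\psi_1$ on $\St_{B_1}$.

Comparing total lengths of roses gives $N_1=N$. So $\psi_1$ fixes every rose in $R_{B_1}$, and is therefore given by inverting some elements of $B_1$. It also fixes every graph containing the split $\{a,b\}$, whatever its edge lengths. Hence it fixes that split and every split compatible with it.

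If $g=2$, it follows that $\psi_1$ inverts both generators or neither, so it is trivial in $\Psi_2$. If $g\geq3$, the two parts of the split $\{a,b\}$ have different sizes, so the generators corresponding to $a$ and $b$ are not inverted. Let $\bar a$ be the fixed point paired with $a$, and let $c$ be a fixed point of any third generator. The split $\{\bar a,c\}$ is compatible with $\{a,b\}$, so that generator is not inverted either. Thus $\psi_1=1$.
\end{proof}

\section{Inessential automorphisms}

In this section $\Phi:\Sg\to\Sg$ is an analytic map with $\trop\circ\Phi=\trop$. By Proposition~\ref{punit}, for every unit $f$ the quotient $(f\circ\Phi)/f$ has absolute value one everywhere. We begin with such units.

\begin{lemma}\label{lconst}
If $h$ is a unit on $\Sg$ with $|h|=1$ everywhere, there is $c(h)\in k^\times$ such that $|h-c(h)|\leq\exp(-\sys/(2g-2))$ on $\Sg$.
\end{lemma}
\begin{proof}
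In the expansion of $h$ on $D_B$ we have $n=0$ and $m=\pm1$. So there is a constant $c_B$, of absolute value one, with $|h-c_B|\leq\exp(-\min_ie_i)$ on $D_B$. If $X\in\St_B\cap\St_{B_1}$, then evaluating at points above $rX$ and letting $r\to\infty$ gives $c_B=c_{B_1}$. Using chains of adjacent roses, we see that $c_B$ does not depend on $B$.

Given $\rho$, choose a maximal tree of least total length in the graph $\trop(\rho)$, and let $B$ be the corresponding basis. Each $e_i$ is a longest edge of the cycle that it forms with the tree. That cycle has at most $2g-2$ edges, since the graph has at most $2g-2$ vertices. So $e_i\geq\sys(\rho)/(2g-2)$.
\end{proof}

In particular, $c(h)$ is the limit of $h$ along any sequence of $k$-points lying above $rX$, for any $X\in cv_g$, as $r\to\infty$.

\begin{prop}\label{pest}
For every unit $f$ on $\Sg$ we have $c((f\circ\Phi)/f)=1$. Consequently (\ref{eest}) holds.
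\end{prop}
\begin{proof}
Put $\chi(f)=c((f\circ\Phi)/f)$. This is a homomorphism from the group of units to $k^\times$.

Let $u=[a,b;c,d]$ be a cross-ratio of fixed points, and suppose that the lines $(a,b)$ and $(c,d)$ are disjoint in some tree $X\in cv_g$. If $\rho_r$ lies above $rX$, then so does $\Phi(\rho_r)$. By (\ref{etripod}), both $u(\rho_r)$ and $u(\Phi(\rho_r))$ tend to $1$. Hence $\chi(u)=1$. This applies to every cross-ratio of points of $P$, and so $\chi(m)=1$ for every monomial $m$.

Next consider the multipliers. Putting $x_1^+$ at $0$ and $x_1^-$ at $\infty$, we see that
$$q_1=\frac{[x_1^+,x_1^-;x_1(x_2^+),x_2^-]}{[x_1^+,x_1^-;x_2^+,x_2^-]}.$$
Let $w=x_1x_2$. As infinite words, $x_1(x_2^+)=wx_1^{-1}wx_1^{-1}\cdots$ and $x_2^-=w^{-1}x_1w^{-1}x_1\cdots$. Let $X$ be a rose with petals $w,x_3,\dots,x_g$, joined by a separating edge to a loop $x_1$. In its universal cover, the line between these two ends passes through the base vertex along the two lifts of $w$. The axis of $x_1$ lies beyond the lift of the separating edge at that vertex. So the two lines are disjoint, and $\chi(q_1)=1$. In the same way $\chi(q_i)=1$ for all $i$.

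Finally, write $f=c\,m\,q^n(1+\varepsilon)$ on $D_B$, and take $\rho_r$ above $rX$ with $X\in R_B$. Both $\varepsilon(\rho_r)$ and $\varepsilon(\Phi(\rho_r))$ tend to zero. Hence $\chi(f)=\chi(mq^n)=1$.
\end{proof}

Fix a basis $B$, and let $z_1,\dots,z_{3g-3}$ be the corresponding affine coordinates on $\Sg$. They are the $2g-3$ fixed points not placed at $0,1,\infty$, and the $g$ multipliers. All of them are units.

\begin{prop}\label{paut}
The map $\Phi$ is an automorphism.
\end{prop}
\begin{proof}
Since $\trop$ is proper, preimages of compact sets under $\Phi$ are compact. As $\Sg$ is separated and has no boundary, $\Phi$ is a proper morphism. Its fibres are proper analytic subspaces of an affine space, hence finite, and so $\Phi$ is finite (\cite[\S3.3]{Be90}). A finite morphism between connected smooth spaces of the same dimension is flat of constant degree. It is therefore enough to find one fibre consisting of a single reduced point.

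Choose $\rho\in\Sg(k)$ above a rose of $R_B$, and put $w_j=z_j/z_j(\rho)-1$. The fixed points of the $\rho(x_i)$ have distinct reductions, so by Lemma~\ref{lstar} the open unit polydisc $U=\{|w_j|<1\}$ lies in the fibre of $\trop$ through $\rho$. Let $\delta=\exp(-\sys(\rho)/(2g-2))<1$. By (\ref{eest}), every preimage of $\rho$ lies in $U$, and on $U$ we have
$$\Phi(w)=w+H(w),\qquad |H|\leq\delta.$$
The Taylor coefficients of $H$ are bounded by $\delta$. So $-H$ is a contraction of $U(k)$, and the equation $w+H(w)=0$ has exactly one solution. The Jacobian there differs from the identity by a matrix of norm at most $\delta$, so it is invertible.
\end{proof}

\begin{lemma}\label{lindic}
Every non-trivial subgroup $G$ of $I_g$ has a non-trivial homomorphism to a $k$-vector space.
\end{lemma}
\begin{proof}
Let $\Phi\in G$. By Propositions~\ref{punit} and~\ref{pest}, on $D_B$ we have $z_j\circ\Phi=z_j(1+\varepsilon_j^\Phi)$, where $\varepsilon_j^\Phi$ is a power series in $q$ with no constant term. If all the $\varepsilon_j^\Phi$ vanish, then $\Phi$ is the identity, as $\Sg$ is smooth and connected.

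Let $r\geq1$ be the least total degree in $q$ occurring in any $\varepsilon_j^\Phi$ with $\Phi\in G$. For $\Phi_1,\Phi_2\in G$,
$$1+\varepsilon_j^{\Phi_1\Phi_2}=(1+\varepsilon_j^{\Phi_2})(1+\varepsilon_j^{\Phi_1}\circ\Phi_2).$$
The map $\Phi_2$ changes $y$ by terms of degree at least one, and $q$ by terms of degree at least two. So $\varepsilon_j^{\Phi_1}\circ\Phi_2$ and $\varepsilon_j^{\Phi_1}$ agree up to degree $r$. Sending $\Phi$ to the degree $r$ part of $(\varepsilon_j^\Phi)_j$ is thus a non-trivial homomorphism.
\end{proof}

\section{Proof of Theorem~\ref{tmain} and the other results}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Theorem~\ref{tdescend}, the assignment $\Phi\mapsto\varphi$ is a homomorphism from $\Aut(\Sg)$ to the group of homeomorphisms of $cv_g$. Its kernel is $I_g$. By Theorem~\ref{tglobal}, $\varphi=N\cdot\psi$ with $N$ a positive integer. The same applies to $\Phi^{-1}$, so $N=1$. Hence the image is $\Psi_g$, and the action of $\Psi_g$ on $\Sg$ is a splitting.
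\end{proof}

\begin{proof}[Proof of Theorem~\ref{tiness}]
The first assertions are Propositions~\ref{paut} and~\ref{pest}. In characteristic zero, Lemma~\ref{lindic} shows that $I_g$ is torsion-free. Infinitely many elements of $I_g$ are constructed in the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfinite}]
By Theorem~\ref{tglobal}, $\varphi=N\cdot\psi$, with $N=1$ in characteristic zero and $N=p^a$ in characteristic $p$. If $N=1$, then $\psi^{-1}\circ\Phi$ is an automorphism by Proposition~\ref{paut}. If $N>1$, then $\Phi$ is not an automorphism, by Theorem~\ref{tmain}.

In characteristic $p$, consider the finite self-map $z_j\mapsto z_j^p$ of $M\times(\mathbb G_m^{an})^g$. For each $\gamma$, the function $\tr^2\rho(\gamma)/\det\rho(\gamma)$ is rational in the $z_j$ with coefficients in $\mathbb F_p$. So this map multiplies all translation lengths by $p$, and the preimage of $\Sg$ is $\Sg$. Its iterates realise every $a$.
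\end{proof}

\begin{proof}[Proof of Corollary~\ref{c}]
A finite subgroup meets the torsion-free group $I_g$ trivially. Finite index subgroups of $\Gamma$ are finitely generated and have finite abelianisation (\cite{Ma}). The image of $\Gamma$ in $\Psi_g$ is finite, by \cite{BW} if $g\geq3$, and because $\Psi_2$ is virtually free if $g=2$. So a finite index subgroup of $\Gamma$ maps into $I_g$. Its image has no non-trivial homomorphism to a vector space of characteristic zero, and is trivial by Lemma~\ref{lindic}.
\end{proof}

\appendix
\section{Examples of inessential automorphisms}

We check that one multiplier can be perturbed, over the whole of $\Sg$, without changing any tree. Here $k$ is arbitrary.

\begin{prop}
Let $b$ be an analytic function on $\Sg$ with $|b|\leq1$, and put
$$h=b\prod_{i\leq j}q_{x_ix_j}^{\,3g}.$$
Then $(y,q_1,q_2,\dots,q_g)\mapsto(y,q_1(1+h),q_2,\dots,q_g)$ is an element of $I_g$.
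\end{prop}

Taking $b=1,q_1,q_1^2,\dots$ gives infinitely many distinct automorphisms.

\begin{proof}
Let $\rho$ be a Schottky representation over an algebraically closed complete extension of $k$ with value group $\mathbb R$, and let $\rho'$ be its image. By Proposition~\ref{paut} and \cite{CM}, it is enough to show that $\rho$ and $\rho'$ have the same translation lengths.

Let $T$ be the tree of $\rho$, and let $A=\max_{i\leq j}\ell(x_ix_j)$. Then $\ell(x_i)\leq A/2$, and the axes of any two generators are at distance at most $A/2$. By Helly's property for subtrees, some point $o$ of the axis of $x_1$ is within $A/2$ of all the other axes. Thus
$$\beta:=\sum_i d(o,x_io)\leq 3gA/2,\qquad\text{and}\qquad v(h)>3gA\geq2\beta.$$

We use bounded backtracking, in the form of \cite[Lemma 3.1]{GJLL}: the orbit map at $o$ sends every segment of the Cayley tree into the $\beta$-neighbourhood of the segment joining the images of its endpoints.

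Let $w$ be a non-trivial cyclically reduced word, and follow its axis in the Cayley tree. The images of its vertices stay within $\beta$ of the axis of $w$ in $T$, and their projections to that axis never fall back by more than $\beta$. So the distance from one image to a later one is at most $4\beta$ plus the signed distance between their projections. If we cut the cyclic word $w$ into $s\geq 1$ subwords $w_1,\dots,w_s$ and sum over a period, we get
\begin{equation}\label{ecut}
\sum_{i=1}^s d(o,w_io)\leq\ell(w)+4s\beta.
\end{equation}

Conjugate so that $o$ is the Gauss point and $\rho(x_1)$ is $z\mapsto q_1z$, and lift $\rho$ to $SL_2$. For the maximum norm on matrices,
$$\|\rho(\gamma)\|=e^{d(o,\gamma o)/2},\qquad |\tr\rho(w)|=e^{\ell(w)/2}.$$
A matrix for $\rho'(w)$ is obtained from $\rho(w)$ by inserting, after each letter $x_1^{\pm1}$, the factor $\mathrm{diag}((1+h)^{\pm1},1)=1+E$, where $\|E\|=|h|$. Expanding, $\tr\rho'(w)-\tr\rho(w)$ is a sum of terms
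$$\tr\big(\rho(w_1)E_1\cdots\rho(w_s)E_s\big),\qquad s\geq1.$$
By (\ref{ecut}), each has absolute value at most $(|h|e^{2\beta})^se^{\ell(w)/2}<e^{\ell(w)/2}$. Hence $|\tr\rho'(w)|=|\tr\rho(w)|$. Since $|\det\rho'(w)|=1$, the translation lengths agree.
\end{proof}

\end{document}
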